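# Polynomial spline spaces of highest smoothness on T-meshes: Obstructions to a combinatorial formula for the generic dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The dimension of a spline space on a T-mesh can jump when the mesh lines are in special position. Its generic value depends only on the combinatorics of the mesh, so one may hope for a formula for that value. We study this question for splines of bi-degree $(m,n)$ and smoothness $(m-1,n-1)$, with $m,n\ge1$. For every bi-degree other than $(1,1)$ and every arithmetic formula $F$, we construct a T-mesh of polynomial size on which the dimension exceeds the homological lower bound exactly when $F$ vanishes at certain cross-ratios of mesh lines. The other coordinates of the mesh have no influence. Consequently, computing the generic dimension is at least as hard as polynomial identity testing for formulas, and the two problems are equivalent up to quasi-polynomial time. We also prove, unconditionally, that no maximum or minimum of local counts gives the generic dimension, even up to a bounded error. The results apply in particular to $C^1$ biquadratic and $C^2$ bicubic splines.

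*Keywords:* Smooth splines, T-meshes, Generic dimension, Homological algebra, Polynomial identity testing

## 1. Introduction

Tensor-product splines are the standard representation in geometric design and isogeometric analysis [4], but they cannot be refined locally. T-meshes remove this restriction by letting mesh lines end inside the domain, and they underlie constructions such as T-splines [20] and LR-splines [7]. To decide whether such a construction yields all splines on its mesh, one needs the dimension of the spline space. A long-standing aim is to express this dimension through the combinatorics of the mesh.

For low smoothness this aim has been reached. Deng, Chen and Feng [6] stated a formula for $C^r$ splines of degree at least $2r+1$ in each variable, and Zhao, Deng and Wu [24] recently proved it for all T-meshes of a rectangle. For arbitrary smoothness, Mourrain [17] wrote the dimension as an Euler characteristic $\chi$ plus a non-negative homological term, and bounded this term combinatorially. Toshniwal, Mourrain and Hughes [22] extended these bounds to non-uniform bi-degrees. For highest smoothness, exact formulas are known for diagonalizable meshes [15] and for restricted hierarchical meshes [9]. Further bounds and reductions were obtained in [8, 10, 11].

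A general formula is ruled out by the examples of Li and Chen [14] and of Berdinsky et al. [1], in which the dimension changes when mesh lines are moved. These examples concern special positions, however. Off a proper algebraic subset the dimension takes a single value, the *generic dimension*, which is the best lower bound that the combinatorics can provide. For $C^1$ splines on planar triangulations, Billera [3], using work of Whiteley [23], showed that the generic dimension is given by a simple count. The corresponding question for T-meshes is whether the known bounds can be improved until they give the generic dimension.

Here we show that, for highest smoothness, no improvement of the same kind can do so outside the bilinear case. Theorem 6.1 turns any arithmetic formula $F$ into a T-mesh whose generic dimension is $\chi+1$ if $F$ is identically zero, and $\chi$ otherwise. Any deterministic polynomial-time rule for the generic dimension would therefore solve polynomial identity testing for formulas (Theorem 6.2), a central problem of complexity theory [21]. Without any unproved hypothesis, Theorem 6.4 excludes all formulas that maximize or minimize local counts, even on meshes with stable dimension. Since uniform bi-degree is a special case of the setting of [22], both obstructions apply there too.

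Several ideas are borrowed. Arithmetic by joins and meets is due to von Staudt (see [18]), and its use for universality theorems goes back to Mnëv [16]. The linear system that we analyze is a bipartite rigidity system in the sense of [12], with points on moment curves; see [5] for related connections with splines. The proof of Theorem 6.4 uses a cut-and-paste argument familiar from communication complexity [13]. The new ingredient is a planar configuration that carries the coordinate of one mesh line across another, exactly, whatever the positions of its own segments.

The paper is organized as follows. Section 2 introduces the generic dimension and recalls the homological term. Section 3 defines wire diagrams, outlines the approach, and realizes diagrams by T-meshes. Sections 4 and 5 build diagrams that transport coordinates and perform arithmetic. The main theorems are proved in Section 6, and Section 7 contains examples.

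## 2. Planar T-meshes and spline spaces

Throughout, $m,n\ge1$ are fixed, and $\mathcal P_k$ denotes the real univariate polynomials of degree at most $k$.

### 2.1. T-meshes

**Definition 2.1 (T-mesh).** A T-mesh $\mathcal T$ is a subdivision of a closed rectangle $\Omega$ into finitely many axis-aligned rectangles, called faces. Its vertices are the corners of the faces. A *maximal segment* is a maximal line segment that lies in the union of the face boundaries and is not contained in $\partial\Omega$. It is *interior* if it is disjoint from $\partial\Omega$, and a *cross-cut* if both its ends lie on $\partial\Omega$.

Each interior vertex lies on one horizontal and one vertical maximal segment. Each end of a maximal segment lies on $\partial\Omega$ or in the relative interior of a perpendicular maximal segment. Conversely, a finite family of pairwise non-collinear axis-aligned segments with this last property defines a T-mesh, because the complementary regions have no reflex corners. We write $y_\rho$ for the height of a horizontal segment $\rho$, and $x_{\rho'}$ for the abscissa of a vertical segment $\rho'$.

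**Definition 2.2 (Placement).** A placement of $\mathcal T$ is a T-mesh of $\Omega$ obtained by moving each maximal segment parallel to itself, keeping all incidences and all strict inequalities between coordinates of parallel segments.

The coordinate vectors of the placements form a non-empty open convex set.

### 2.2. Splines and their generic dimension

**Definition 2.3 (Spline space).** The space $\mathcal S(\mathcal T)$ consists of the functions that are polynomials of bi-degree at most $(m,n)$ on each face, $C^{m-1}$ across vertical edges and $C^{n-1}$ across horizontal edges. Its *generic dimension* $\dim_{\rm gen}\mathcal S(\mathcal T)$ is the minimum of $\dim\mathcal S(\mathcal T')$ over all placements $\mathcal T'$ of $\mathcal T$. The dimension is *stable* if it is the same for all placements.

Let $\mathfrak t_2,\mathfrak t_1^h,\mathfrak t_1^v,\mathfrak t_0$ be the numbers of faces, horizontal interior edges, vertical interior edges and interior vertices. Put

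$$\chi(\mathcal T)=(m+1)(n+1)\,\mathfrak t_2-(m+1)n\,\mathfrak t_1^h-m(n+1)\,\mathfrak t_1^v+mn\,\mathfrak t_0 .$$

An interior maximal segment is called *vanishable* if it is horizontal with at most $m+1$ vertices, or vertical with at most $n+1$ vertices. No spline has a jump across such a segment, and meshes containing one are often excluded [11].

### 2.3. The homological term

**Definition 2.4 (Net).** A net on $\mathcal T$ assigns $p_\rho\in\mathcal P_m$ to each horizontal maximal segment and $q_{\rho'}\in\mathcal P_n$ to each vertical one. Segments meeting $\partial\Omega$ receive the zero polynomial, and

$$p_\rho(x_{\rho'})=q_{\rho'}(y_\rho)\qquad\text{whenever }\rho\cap\rho'\ne\emptyset .$$

The space of nets is denoted by $\mathcal N(\mathcal T)$.

**Proposition 2.5 ([17]).** $\dim\mathcal S(\mathcal T)=\chi(\mathcal T)+\dim\mathcal N(\mathcal T)$.

*Proof.* By [17, Sections 2 and 3], $\dim\mathcal S(\mathcal T)=\chi(\mathcal T)+\dim H$, where

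$$H=\Big(\bigoplus_\rho[\rho]\mathcal P_m\oplus\bigoplus_{\rho'}[\rho']\mathcal P_n\Big)\Big/\operatorname{span}\big\{[\rho](x-x_{\rho'})^m-[\rho'](y-y_\rho)^n:\ \rho\cap\rho'\neq\emptyset\big\}.$$

Here $\rho$ is horizontal, $\rho'$ is vertical, and the symbol of a segment meeting $\partial\Omega$ is zero. A functional $\lambda$ on $\mathcal P_m$ corresponds bijectively to the polynomial $c\mapsto\lambda((x-c)^m)$ in $\mathcal P_m$, and similarly for $\mathcal P_n$. This identifies the dual of $H$ with $\mathcal N(\mathcal T)$. ∎

The nets form the kernel of a matrix $M(\mathcal T)$ whose non-zero entries are signed powers of coordinates. Hence the generic dimension is determined by the rank of $M(\mathcal T)$ with the coordinates treated as indeterminates, and it is attained off a proper algebraic subset.

**Assumption 2.6.** In Sections 3–5, $m\ge2$ and $n\ge1$. After exchanging the axes if necessary, this covers every bi-degree except $(1,1)$.

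## 3. Wire diagrams

### 3.1. Definitions

**Definition 3.1 (Diagram).** A diagram has finitely many *wires*, ordered from top to bottom, and finitely many *events*, ordered from left to right. Each wire is *present* at a non-empty run of consecutive events. A *block* at an event is a non-empty set of wires that are consecutive among those present. Each event is one of the following:

- a *pin* on a block;
- a *cut*, which acts on all wires present, possibly none;
- a *tie* on a block of at least two wires.

**Definition 3.2 (Solution).** *Data* for a diagram consist of strictly increasing abscissae for its pins and cuts, and a non-zero *gain* for each wire in each tie. A *solution* assigns a polynomial in $\mathcal P_m$ to each wire so that:

- at a pin or cut with abscissa $c$, all the polynomials acted on vanish at $c$;
- at a tie with gains $\lambda_i$, the polynomials $f_i$ of the block satisfy $\sum_i\lambda_if_i=0$.

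We use the same letter for a wire and its polynomial.

### 3.2. Summary of approach

In a generic T-mesh every segment has a coordinate of its own, and no two distant segments can be aligned. We therefore have no control over the data of a diagram, and all our statements about diagrams will hold for *all* data.

The variables of a formula will be stored in the abscissae of cuts. A cut is accessible at every height, so it can be read many times. It is also an obstacle, because every polynomial that passes it must vanish there. Section 4 overcomes this by encoding a number $c$ as a root of $(x-c)\,\omega(x)$, where $\omega$ vanishes at the nearby cuts. The factors of $\omega$ are then exchanged one at a time without disturbing $c$. Once all inputs have passed the last cut, the formula is evaluated by a tree of sums and intersections of subspaces.

### 3.3. Realization by T-meshes

**Proposition 3.3.** *From a diagram $D$ one can construct in polynomial time a T-mesh $\mathcal T(D)$, with a vertical segment for each pin and a vertical cross-cut for each cut, having the following property. For every placement of $\mathcal T(D)$, the space of nets is isomorphic to the solution space of $D$ for the abscissae of these segments and some non-zero gains. If $n\ge2$, then $\mathcal T(D)$ has no vanishable segments.*

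*Proof.* Parallel segments are always drawn with distinct coordinates.

*Rails.* Reserve disjoint vertical strips for the events, in their order. Draw the wires as horizontal segments, in their order. Each wire runs through the strips of the events at which it is present and ends outside the strips. Put $4n+4$ horizontal cross-cuts, called *rails*, between any two consecutive wire heights, above the first, and below the last. Add $m$ vertical cross-cuts to the left of all wires and strips, and $m$ to the right. Every net vanishes on all these cross-cuts.

*Pins and cuts.* For a cut, draw a vertical cross-cut in its strip. For a pin, draw a vertical segment from the rail directly above the block to the $(n+2)$-th rail below it. This segment meets more than $n$ rails, so its polynomial is zero. It meets exactly the wires of the block. In both cases we obtain the required vanishing conditions.

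*Grids.* Let $\rho_1,\dots,\rho_{n+2}$ be consecutive among the horizontal segments running through some strip. A *grid* on them consists of $m+2$ vertical segments in that strip, each running from $\rho_1$ to $\rho_{n+2}$. Put $\mu_i=\prod_{j\ne i}(y_{\rho_i}-y_{\rho_j})^{-1}$. The values prescribed on the vertical segment at abscissa $c$ are interpolated by an element of $\mathcal P_n$ if and only if their divided difference $\sum_i\mu_ip_{\rho_i}(c)$ vanishes, and the interpolant is then unique. Since there are more than $m$ abscissae, the grid imposes exactly the relation

$$\sum_{i=1}^{n+2}\mu_i\,p_{\rho_i}=0,\qquad \mu_i\neq0. \tag{3.1}$$

*Ties.* In the strip of a tie, list the horizontal segments from the first wire of the block to the last. Append fewer than $n$ further rails so that the length is $kn+2$; then $k\ge2$. Divide the list into $k$ consecutive groups of sizes $n+1,n,\dots,n,n+1$. Between any two consecutive groups, draw an auxiliary horizontal segment across almost all of the strip.

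Each group, together with its one or two adjacent auxiliary segments, has $n+2$ members. Draw a grid on each of these $k$ families, in disjoint substrips that all auxiliary segments run through. The first $k-1$ relations (3.1) determine the auxiliary polynomials in turn. After substitution, the last relation involves every member of the list with a non-zero coefficient, since each member occurs in just one grid. The rails carry zero, so this is a tie with non-zero gains.

*Ends.* So far every vertical segment ends on $\partial\Omega$ or inside a horizontal segment, but the wires and auxiliary segments have free ends. We may assume that these ends lie in disjoint thin strips containing no vertical segment. Consider such an end of a segment $\rho$.

If $n\ge2$, add a short horizontal segment $\rho^*$ just below $\rho$ in the thin strip. Draw a grid on $n+2$ consecutive horizontal segments, of which $\rho$ and $\rho^*$ are the second and third. Let $\rho$ end on the last vertical segment of the grid that it reaches, and let $\rho^*$ end on the two outermost ones. The new relation determines $p_{\rho^*}$ and imposes nothing else.

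If $n=1$, let $\rho$ end on a new vertical segment that runs from the nearest horizontal segment below $\rho$ to a point slightly above $\rho$. It meets two horizontal segments, so its polynomial is determined and no condition arises. When all these segments have been drawn, close the top of each by a horizontal cap. The cap extends to the first vertical segment on its left and to the $(m-1)$-th on its right. It has exactly $m+1$ vertices, so again its polynomial is determined and no condition arises.

The result is a T-mesh. The analysis used only incidences and the distinctness of coordinates, so it holds for every placement. If $n\ge2$, every interior horizontal segment meets a grid and every vertical segment has at least $n+2$ vertices, so no segment is vanishable. A diagram with $w$ wires and $e$ events produces $O(we)$ segments, whose coordinates can be taken to be consecutive integers. ∎

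## 4. Transport across cuts

### 4.1. The shifter

**Definition 4.1 (Shifter).** The shifter has fifteen wires, in the order

$$f_1,\ f_1',\ g_1,\ g_2,\ g_3,\ r_1,\ f_2,\ r_2,\ r_3,\ r_1',\ f_2',\ r_2',\ r_3',\ f_3,\ f_3' .$$

Its events are listed below, with pins and cuts named by their abscissae. We call $f_2$ its input and $f_2'$ its output.

| Stage | Wires present | Events |
|---|---|---|
| 1 | $f_1,f_2,f_3$ | cut $a$ |
| 2 | $f_1,g_1,r_1,f_2,f_3$ | tie $(f_1,g_1,r_1)$ |
| 3 | $f_1,g_1,g_2,r_1,f_2,r_2,f_3$ | tie $(g_2,r_1,f_2,r_2)$ |
| 4 | $f_1,g_1,g_2,g_3,r_1,r_2,r_3,f_3$ | tie $(g_3,r_1,r_2,r_3,f_3)$ |
| 5 | all except $f_2,f_2'$ | pin $u$ on $(f_1,f_1')$; pin $v$ on $(f_3,f_3')$; pin $s$ on $(r_1,r_2,r_3)$; pin $s'$ on $(r_1',r_2',r_3')$; pin $w$ on $(r_1,r_2,r_3,r_1',r_2',r_3')$; tie $(g_1,g_2,g_3)$; $m-2$ cuts |
| 6 | $f_1',g_1,g_2,g_3,r_1',r_2',r_3',f_3'$ | tie $(g_3,r_1',r_2',r_3',f_3')$ |
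| 7 | $f_1',g_1,g_2,r_1',f_2',r_2',f_3'$ | tie $(g_2,r_1',f_2',r_2')$ |
| 8 | $f_1',g_1,r_1',f_2',f_3'$ | tie $(f_1',g_1,r_1')$ |
| 9 | $f_1',f_2',f_3'$ | cut $b$ |

The middle column shows that every pin and tie acts on a block. Replacing the last cut by a pin on $(f_1',f_2',f_3')$ does not change the solutions.

**Lemma 4.2.** *Fix any data for the shifter, and let $\pi$ be the product of $x-c$ over the $m-2$ cuts of stage 5. Taking the input is an isomorphism from the solution space onto $(x-a)\pi\mathcal P_1$. Moreover, there is a constant $\kappa\ne0$ such that, for all $\ell\in\mathcal P_1$,*

$$f_2=(x-a)\,\pi\,\ell\quad\Longrightarrow\quad f_2'=\kappa\,(x-b)\,\pi\,\ell .$$

*Proof.* All wires present at stage 5 carry multiples of $\pi$. By the ties of stages 3 and 7, so do $f_2$ and $f_2'$. Since $\pi$ does not vanish at the other abscissae, we may divide by it and assume $m=2$.

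The ties of stages 2–4 have the form

$$g_i=\alpha_if_i+\sum_{j\le i}\beta_{ij}r_j,\qquad \alpha_i\ne0,\quad\beta_{ii}\ne0,\qquad i=1,2,3.$$

This triangular system determines the $r_j$ from the $f_i$ and $g_i$. All $r_j$ vanish at $s$ and $w$ if and only if all $g_i-\alpha_if_i$ do. The same holds for the primed wires, with $s'$ in place of $s$.

Rescale the $g_i$ so that the tie of stage 5 has unit gains. Then rescale the $f_i$ and $f_i'$ so that $\alpha_i=\alpha_i'=1$. The solutions are now the nine-tuples in $\mathcal P_2$ that satisfy

$$f_i(a)=f_i'(b)=0,\qquad f_1(u)=f_1'(u)=f_3(v)=f_3'(v)=0, \tag{4.1}$$

$$g_i(s)=f_i(s),\qquad g_i(s')=f_i'(s'),\qquad g_i(w)=f_i(w)=f_i'(w), \tag{4.2}$$

$$g_1+g_2+g_3=0. \tag{4.3}$$

In a solution, $\sum_if_i$ vanishes at $a,s,w$ and $\sum_if_i'$ vanishes at $b,s',w$. Hence

$$f_1+f_2+f_3=0,\qquad f_1'+f_2'+f_3'=0. \tag{4.4}$$

Consider the linear map

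$$\Theta:(x-a)\mathcal P_1\to(x-b)\mathcal P_1,\qquad \Theta f=\frac{w-a}{w-b}\cdot\frac{x-b}{x-a}\,f .$$

It preserves values at $w$. Thus $f_1'$ and $\Theta f_1$ are multiples of $(x-b)(x-u)$ with the same value at $w$, and so they are equal. Likewise $f_3'=\Theta f_3$. By (4.4), $f_2'=\Theta f_2$.

Conversely, let $f_2\in(x-a)\mathcal P_1$. Since $u\ne v$, there are unique $f_1,f_3$ satisfying (4.1) and (4.4). We must take $f_i'=\Theta f_i$, and (4.2) then determines each $g_i$ by interpolation at $s,s',w$. The sum of the $g_i$ vanishes at these three points, which gives (4.3). So $f_2$ extends to exactly one solution. ∎

### 4.2. Delivering the abscissa of a cut

Fix $K\ge4$. From now on, diagrams have $K+m-1$ cuts, with abscissae $c_1<\dots<c_{K+m-1}$. A diagram with fewer cuts is padded by cuts at which no wire is present. Put

$$\omega_i=\prod_{k=i}^{i+m-2}(x-c_k),\qquad \pi=\prod_{k=K+2}^{K+m-1}(x-c_k),\qquad L_j=(x-c_j)\,\pi\,\mathcal P_1$$

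for $1\le i\le K+1$ and $1\le j\le K$.

Two diagrams are *stacked* by placing all wires of one above all wires of the other, identifying corresponding cuts, and interleaving the other events between consecutive cuts in any way that keeps the order within each diagram. Blocks remain blocks, and the solution space is the direct sum of the two solution spaces.

**Definition 4.3 (Delivery).** A diagram *delivers* a subspace $X\subseteq\mathcal P_m$, which may depend on the data, if it has a wire with the following properties. The wire is present at the last event and, for all data, its polynomial defines an isomorphism from the solution space onto $X$. This wire is called the output.

**Lemma 4.4.** *Suppose that two diagrams deliver $X$ and $Y$. By stacking them and adding one tie and at most one wire, one can deliver $X\cap Y$. If $X\cap Y=0$ for all data, one can also deliver $X+Y$.*

*Proof.* Stack the diagrams and prolong the two outputs to a new last event, at which no other old wire is present. They pass no further cut. For the intersection, tie the two outputs and keep one of them as the output. For the sum, put a new wire between them, tie all three, and take the new wire as the output. Non-zero gains do not affect either subspace. In the second case the output determines the solution because $X\cap Y=0$. ∎

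**Proposition 4.5.** *Each $L_j$ is delivered by a diagram with $O(K)$ wires and events.*

*Proof.* Let $\Sigma_i$ be a shifter whose cuts are $c_i,\dots,c_{i+m-1}$. Let $e_i$ be a single wire present at the cuts $c_i,\dots,c_{i+m-2}$. Stack

$$e_{j+1},\ \Sigma_{j+1},\ e_{j+2},\ \dots,\ \Sigma_K,\ e_{K+1}$$

in this order, and prolong $e_{j+1}$ to the left across $c_j$. For $j<i\le K$, add two ties:

- tie $e_i$ to the input of $\Sigma_i$ immediately before $c_i$;
- tie the output of $\Sigma_i$ to $e_{i+1}$ immediately after $c_{i+m-1}$.

No other wire of $\Sigma_i$ is present at these events, so both ties act on blocks.

The cuts force $e_{j+1}$ to be a multiple of $(x-c_j)\omega_{j+1}$. By Lemma 4.2, $\Sigma_i$ accepts the input $(x-c_j)\omega_i$ in exactly one way and returns a non-zero multiple of $(x-c_j)\omega_{i+1}$. This polynomial vanishes at all cuts passed by $e_{i+1}$. By induction, the diagram with output $e_{K+1}$ delivers the span of $(x-c_j)(x-c_{K+1})\pi$.

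Take a second copy of this diagram. Attach below it, in the same way, one more shifter whose cuts are $c_{K+1},\dots,c_{K+m-1}$ and whose last event is a pin $b$. The result delivers the span of $(x-c_j)(x-b)\pi$. Since $b\ne c_{K+1}$, the two spans are independent, and their sum is $L_j$ whatever the value of $b$. Lemma 4.4 completes the proof. ∎

**Remark 4.6.** The $L_j$ are tangent lines to the conic of squares in the projective plane of $\pi\mathcal P_2$. In these terms, the shifter realizes Steiner's projectivity between two tangents of a conic [18].

## 5. Arithmetic in diagrams

An *arithmetic formula* in $z_1,\dots,z_d$ is an expression built from these variables and the constants $0,1,-1$ by additions and multiplications. Its *size* is the number of symbols. Take $K=d+4$ and define the cross-ratios

$$z_i=\frac{(c_{i+4}-c_2)(c_3-c_1)}{(c_{i+4}-c_1)(c_3-c_2)},\qquad i=1,\dots,d. \tag{5.1}$$

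We regard the one- and two-dimensional subspaces of $\pi\mathcal P_2$ as points and lines of a projective plane. No three of the $L_j$ are concurrent, because a non-zero quadratic has at most two roots. So there are homogeneous coordinates $(X:Y:Z)$ in which

$$L_1:\ Z=0,\qquad L_2:\ X=0,\qquad L_3:\ X+Y=Z,\qquad L_4:\ Y=0 .$$

Write $[\alpha]$ for the point $(\alpha:0:1)$.

**Proposition 5.1.** *For every arithmetic formula $F$, the point $[F(z_1,\dots,z_d)]$ is delivered by a diagram that can be constructed in time polynomial in $d$ and the size of $F$.*

*Proof.* The map $c\mapsto\operatorname{span}\{(x-c)(x-c_4)\pi\}$ is a projective parametrization of $L_4$. It sends $c_1,c_2,c_3$ to $(1:0:0),[0],[1]$. Therefore

$$[0]=L_4\cap L_2,\qquad[1]=L_4\cap L_3,\qquad[z_i]=L_4\cap L_{i+4}.$$

We now use von Staudt's constructions with the points

$$A=L_1\cap L_3=(1:-1:0),\qquad B=L_1\cap L_2=(0:1:0),$$

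$$C=L_1\cap L_4=(1:0:0),\qquad E=L_2\cap L_3=(0:1:1).$$

For all real $\alpha,\beta$, direct computation gives

$$
\begin{aligned}
P(\beta)&:=([\beta]+A)\cap L_2=(0:\beta:1),\\
Q(\alpha,\beta)&:=([\alpha]+B)\cap(P(\beta)+C)=(\alpha:\beta:1),\\
[\alpha+\beta]&=(Q(\alpha,\beta)+A)\cap L_4,\\
[\alpha\beta]&=\big(P(\beta)+(([\alpha]+E)\cap L_1)\big)\cap L_4,\\
[-1]&=\big(E+(([0]+Q(1,1))\cap L_1)\big)\cap L_4 .
\end{aligned}
$$

Every sum here joins two points that are distinct for all $\alpha,\beta$. The expressions for $[\alpha+\beta]$ and $[\alpha\beta]$ contain each of $[\alpha]$ and $[\beta]$ once. Substitution along $F$ therefore expresses $[F(z)]$ through the $L_j$ by a number of direct sums and intersections that is linear in the size of $F$. Use a separate diagram from Proposition 4.5 for each occurrence of an $L_j$, and combine these diagrams by Lemma 4.4. ∎

## 6. The generic dimension of $\mathcal S(\mathcal T)$

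**Theorem 6.1 (Encoding of arithmetic formulas).** *Let $m,n\ge1$ and $(m,n)\ne(1,1)$. From an arithmetic formula $F$ in $d$ variables one can construct, in time polynomial in $d$ and the size of $F$, a T-mesh $\mathcal T_F$ with $d+4$ distinguished parallel cross-cuts such that the following holds. For every placement $\mathcal T'$ of $\mathcal T_F$,*

$$\dim\mathcal S(\mathcal T')=\begin{cases}\chi(\mathcal T_F)+1,&F(z_1,\dots,z_d)=0,\\ \chi(\mathcal T_F),&F(z_1,\dots,z_d)\ne0,\end{cases}$$

*where the $z_i$ are the cross-ratios (5.1) of the coordinates of these cross-cuts. In particular,*

$$\dim_{\rm gen}\mathcal S(\mathcal T_F)=\begin{cases}\chi(\mathcal T_F)+1,&F\text{ is the zero polynomial},\\ \chi(\mathcal T_F),&\text{otherwise}.\end{cases}$$

*If $m,n\ge2$, then $\mathcal T_F$ has no vanishable segments.*

*Proof.* We may assume $m\ge2$. By Proposition 5.1 and Lemma 4.4, there is a diagram $D$ delivering $[F(z)]\cap[0]$. For all data, its solution space has dimension one if $F(z)=0$, and zero otherwise. Put $\mathcal T_F=\mathcal T(D)$ and apply Propositions 3.3 and 2.5.

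Each $z_i$ is a non-constant function of $c_{i+4}$, and these abscissae can be varied independently. So the values of $(z_1,\dots,z_d)$ over all placements contain an open set. Hence $F(z)$ vanishes for all placements only if $F$ is the zero polynomial. ∎

*Formula identity testing* is the problem of deciding whether a given arithmetic formula represents the zero polynomial. Random evaluation solves it with high probability [19], just as a random placement gives the generic dimension. To our knowledge, neither a deterministic polynomial-time algorithm nor polynomial-time verifiable certificates for true identities are known; see [21] for background.

**Theorem 6.2 (Dichotomy for the generic dimension).** *Let $m,n\ge1$.*

*(a) If $(m,n)=(1,1)$, then $\dim\mathcal S(\mathcal T)=\chi(\mathcal T)$ for every T-mesh.*

*(b) Otherwise, formula identity testing reduces in polynomial time to deciding whether $\dim_{\rm gen}\mathcal S(\mathcal T)>\chi(\mathcal T)$. Thus a deterministic polynomial-time algorithm for the generic dimension would give one for formula identity testing. Likewise, polynomial-time verifiable certificates for all valid lower bounds on the generic dimension would give such certificates for all formula identities.*

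*(c) Conversely, the generic dimension for a mesh with $N$ faces can be computed deterministically in time $N^{O(\log N)}$ with an oracle for formula identity testing.*

*Proof.* Part (a) is known [6, 24], and we include a short argument. A non-zero net has a non-zero value at some interior vertex. Among the vertices where its modulus is largest, choose one maximizing $x+y$. This vertex lies in the relative interior of a maximal segment, which must be interior. The affine function on that segment attains its largest modulus at an inner point, so it is constant. The right or upper end of the segment then contradicts the choice of the vertex.

Part (b) follows from Theorem 6.1.

For (c), the generic rank of $M(\mathcal T)$ is at least $k$ if and only if the $k\times k$ determinant $\det(UM(\mathcal T)V)$ is not the zero polynomial, where $U$ and $V$ are matrices of new indeterminates. Determinants of order $k$ have uniformly constructible division-free circuits of depth $O(\log^2k)$ [2], and hence formulas of size $k^{O(\log k)}$. It suffices to test the $O(N)$ possible values of $k$. ∎

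Theorem 6.2 compares two open problems. We now prove an unconditional statement about formulas of the kind used for the existing bounds.

A horizontal line through no vertex slices $\mathcal T$ into an upper T-mesh $\mathcal T^+$ and a lower T-mesh $\mathcal T^-$. We consider these parts up to increasing changes of the two coordinates. The *width* of the slicing is the number of maximal segments that the line crosses.

**Definition 6.3 (Counting formula).** A real-valued function $\Phi$ on T-meshes is a counting formula if, for each $k$, there are finitely many pairs of functions $(\alpha_q,\beta_q)$ such that

$$\Phi(\mathcal T)=\max_q\big(\alpha_q(\mathcal T^+)+\beta_q(\mathcal T^-)\big)$$

for all slicings of width $k$, or the same holds with $\min$ in place of $\max$. The functions $\alpha_q,\beta_q$ are arbitrary. They may take the value $-\infty$ in the first case and $+\infty$ in the second.

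The following are counting formulas.

- The Euler characteristic, since $\chi(\mathcal T)=\chi(\mathcal T^+)+\chi(\mathcal T^-)-(n+1)(m+1+k)$. For the same reason, adding $\pm\chi$ preserves the class.
- Any maximum or minimum, over labellings of the maximal segments from a fixed finite alphabet, of a sum of local weights of segments and vertices. The index $q$ records the labels of the $k$ crossed segments and which of their ends reach $\partial\Omega$. This includes the best bound obtained by counting unknowns and equations over subsets of segments.
- Mourrain's upper bound [17], minimized over all orderings of the interior maximal segments. Here $q$ records which crossed segments are interior, their relative order, and the weight that each collects in each part, truncated at $n+1$.

**Theorem 6.4 (No counting formula).** *Let $m,n\ge1$ and $(m,n)\ne(1,1)$. For every counting formula $\Phi$, the difference $|\Phi(\mathcal T)-\dim\mathcal S(\mathcal T)|$ is unbounded on the T-meshes with stable dimension. If $m,n\ge2$, this remains true on those without vanishable segments.*

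*Proof.* Assume $m\ge2$, and suppose that the difference is at most $\varepsilon$ on these meshes. Fix an integer $t>4\varepsilon$.

For $i\in\mathbb N$, let $D_i$ be a diagram with $d=0$ that delivers $[i]$. Stack $D_i$ above $D_j$, and put two new wires $o,o'$ between them. Append three ties: the output of $D_i$ to $o$, the output of $D_j$ to $o'$, and $o$ to $o'$. For all data, the solution space has dimension $\delta_{ij}$.

Arrange $t$ copies of this diagram one after another from left to right, each with its own cuts. Order the wires from top to bottom as follows: those of the copies of $D_i$, the $t$ wires $o$, the $t$ wires $o'$, and those of the copies of $D_j$. Let $\mathcal T_{ij}$ be the mesh given by Proposition 3.3. Its dimension is stable and equals $\chi(\mathcal T_{ij})+t\delta_{ij}$.

Slice $\mathcal T_{ij}$ in the middle of the $4n+4$ rails that separate the wires $o$ from the wires $o'$. In the proof of Proposition 3.3, the segments drawn for a pin, a tie or an end reach at most $2n+2$ rails beyond the wires concerned. So the line crosses only vertical cross-cuts and segments drawn for the ties $(o,o')$, including those at the ends of their auxiliary segments. None of these depends on $i$ or $j$, and the remaining choices in the two parts can be made separately. Thus the width is constant, the upper part depends only on $i$, and the lower part depends only on $j$.

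Put $\Psi(i,j)=\Phi(\mathcal T_{ij})-\chi(\mathcal T_{ij})$. Then $|\Psi(i,j)-t\delta_{ij}|\le\varepsilon$, and $\Psi$ is a maximum or a minimum of finitely many functions of the form $\alpha_q(i)+\beta_q(j)$.

In the case of a maximum, there are $i\ne j$ such that the same $q$ is optimal for $(i,i)$ and $(j,j)$. Then

$$2t-2\varepsilon\le\Psi(i,i)+\Psi(j,j)\le\Psi(i,j)+\Psi(j,i)\le2\varepsilon .$$

In the case of a minimum, colour each pair $i<j$ by an optimal $q$. Ramsey's theorem gives $i<j<l$ whose three pairs have the same colour. Then

$$t-\varepsilon\le\Psi(j,j)\le\alpha_q(j)+\beta_q(j)=\Psi(i,j)+\Psi(j,l)-\Psi(i,l)\le3\varepsilon .$$

Both cases contradict $t>4\varepsilon$. ∎

## 7. Examples

The first example follows one polynomial through a shifter. The other two apply Theorem 6.1, and hold for instance for $C^2$ bicubic splines.

**Example 7.1.** Let $m=2$ and $(a,u,v,s,s',w,b)=(0,1,2,3,4,5,6)$, with the normalization (4.1)–(4.3). For the input $f_2=x(x-c)$ we find

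$$f_1=(c-2)\,x(x-1),\qquad f_3=(1-c)\,x(x-2).$$

Matching values at $w=5$ gives

$$f_1'=-5(c-2)(x-6)(x-1),\qquad f_3'=-5(1-c)(x-6)(x-2).$$

Hence $f_2'=-5(x-6)(x-c)$. The root $0$ has been exchanged for $6$, and the root $c$ is unchanged. Moving the five pins affects only the constant factor of the output.

**Example 7.2.** Let $F=(z_1+z_2)(z_1-z_2)-z_1^2+z_2^2$. Both $\mathcal T_F$ and $\mathcal T_{F+1}$ have stable dimension. The lower bound $\chi$ is attained by every placement of the second mesh and by no placement of the first.

**Example 7.3.** Let $F=z_1^2-2$. Every placement of $\mathcal T_F$ with rational coordinates has dimension $\chi$. The dimension is nevertheless unstable. It equals $\chi+1$ when $(c_1,\dots,c_5)$ is an increasing affine image of $(0,1,2,3,2+\sqrt2)$, since then $z_1=\sqrt2$.

## 8. Conclusions

Geometric instability is not the only obstacle to a dimension formula for smooth splines on T-meshes. In every bi-degree except the bilinear one, the generic dimension at highest smoothness encodes arbitrary polynomial identities. No counting formula gives it, even approximately and even on meshes with stable dimension. Any deterministic polynomial-time method for it would also test formula identities. Exact counting formulas therefore require restrictions on the mesh that are stronger than stability, such as the sufficient conditions in [15, 17, 22].

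Two questions are left open. The construction uses that a pin imposes a single condition on each wire, so it does not cover uniform smoothness $r$ in the intermediate degrees $r+2\le m\le 2r$. We also do not know whether the quasi-polynomial reduction in Theorem 6.2(c) can be made polynomial.
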